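\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Finiteness and almost flat theorems]{Finiteness and almost flat theorems for sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Cheeger's finiteness theorem and the Gromov--Ruh almost flat theorem for closed sub-Riemannian manifolds with constant symbol, in every step. We bound only the part of the curvature that has a horizontal argument. If the symbol is defined by quadratic relations, we bound only the part with two horizontal arguments. For contact manifolds, both theorems hold up to contactomorphism. The main step shows that, at the scale set by this curvature, the canonical Cartan connection is close in horizontal directions to a Cartan connection whose full curvature is small together with its derivatives.
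\end{abstract}

\maketitle

\section{Introduction}
The curvature of the Levi-Civita connection solves the local equivalence problem, and it also controls topology. Bounds on curvature, diameter and volume leave finitely many diffeomorphism types \cite{Che70,Pet84}, and a closed manifold whose curvature is small relative to its diameter is an infranilmanifold \cite{Gro78,Ruh82}. For sub-Riemannian manifolds with constant symbol, the local problem is solved by the Cartan connection of Morimoto \cite{Mor08}. Grong and Slov\'ak \cite{GS25} recently found another canonical connection, which is generated by its horizontal part and has the same holonomy as that part. This raises the question of whether curvature in horizontal directions controls the topology. We show that it does.

Earlier results deriving compactness from sub-Riemannian curvature assume a special form of the torsion. Examples are the Bonnet--Myers theorems in \cite{Hla12} and the Gromov--Hausdorff precompactness theorem in \cite{BBGM14}. For contact manifolds, Riemannian curvature bounds were used in \cite{EKM16} to estimate the size of Darboux balls. The closest work to ours is that of Ghanaat, Min-Oo and Ruh \cite{GMR90} on parallelisms with bounded exterior derivative, which applies to a Cartan connection when its \emph{whole} curvature is bounded. Our hypothesis is weaker, in the following ways.
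\begin{enumerate}[$\bullet$]
\item For an arbitrary symbol, we only bound the curvature on pairs of vectors of which one is horizontal.
\item For a symbol with quadratic relations, we only bound it on pairs of horizontal vectors. This covers contact manifolds of dimension at least five and quaternionic contact manifolds of dimension at least eleven.
\item For quadratic symbols and for free symbols of any step, the part we bound is exactly the part seen by Rumin's complex \cite{Rum99}.
\end{enumerate}
The Bianchi identity expresses the omitted components through derivatives of the retained ones, and we assume nothing about these derivatives.

To state the results, fix a Carnot algebra $\g_-=\g_{-s}\oplus\cdots\oplus\g_{-1}$ of dimension $n$, with an inner product on $\g_{-1}$, and put $Q=\sum_j j\dim\g_{-j}$. Let $G_0$ be the compact group of its graded automorphisms that are isometric on $\g_{-1}$, and let $\g=\g_-\oplus\g_0$. Let $(M,E,g)$ be a closed connected sub-Riemannian manifold with constant symbol $\g_-$ and nonholonomic frame bundle $G_0\to\F\stackrel{\pi}{\to}M$. Distances, balls and diameters refer to the Carnot--Carath\'eodory metric, and $\vol$ is Popp's volume.

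Let $\psi:T\F\to\g$ be the canonical connection of \cite{GS25}. More generally, $\psi$ may be any adapted Cartan connection satisfying the extension condition $\partial_b^*\kappa=0$ of that paper. Write $\kappa=\sum_{j\geq1}\kappa_j$ for its curvature, split by homogeneity. We call $\g_-$ \emph{quadratic} if it is the quotient of the free Lie algebra on $\g_{-1}$ by an ideal generated in degree two. Define
$$\Lambda=\max_{j}\ \sup_{\F}\big|\,\kappa_j|_{\g_{-1}\times\mathfrak b}\,\big|^{1/j},\qquad
\mathfrak b=\begin{cases}\g_{-1}&\text{if $\g_-$ is quadratic,}\\ \g_-&\text{otherwise.}\end{cases}$$
Then $1/\Lambda$ is a length. In the Riemannian case, $\Lambda^2$ is comparable to the largest absolute value of the sectional curvature.

\begin{theorem}\label{th:finite}
Let $D,v>0$. The following holds for closed sub-Riemannian manifolds with constant symbol $\g_-$, where $C$ depends only on $\g_-$.
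\begin{enumerate}[\rm (a)]
\item Those with $\Lambda\leq1$, $\diam M\leq D$ and $\vol M\geq v$ have finitely many diffeomorphism types. If $\g_-$ is a Heisenberg algebra, they have finitely many contactomorphism types.
\item Those with $\Lambda\leq 1$ and $\diam M\leq D$ that are simply connected and have finite $\pi_2$ have finitely many diffeomorphism types.
\item The minimal volume of $M$ is at most $C\Lambda^Q\vol M$.
\item If $r\Lambda\leq 1/C$, then $\vol B(x,2r)\leq C\vol B(x,r)$ for every $x\in M$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:flat}
Fix a basis of $\g_-$. For every $\delta>0$ there is $\ve=\ve(\g_-,\delta)>0$ such that
$$\Lambda\cdot\diam M\leq\ve$$
implies the following. The manifold $M$ is diffeomorphic to an infranilmanifold $\Gamma\backslash N$, and the Lie algebra of $N$ has a basis whose structure constants are within $\delta$ of those of $\g_-$. If $\g_-$ is a Heisenberg algebra, the diffeomorphism can be chosen to take $E$ to the quotient of a left invariant contact structure on $N$.

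In particular, for $\ve$ small, $b_j(M)\leq\dim H^j(\g_-)$ for all $j$, and $\pi_1(M)$ has polynomial growth of degree at least $Q$.
\end{theorem}

Both results come from a regularization theorem, which uses Cartan connections that need not be adapted. Any Cartan connection $\phi:T\F\to\g$ determines a Riemannian metric $h_\phi$ and a subbundle $E_\phi$ on $M$ by
$$h_\phi(\pi_*w,\pi_*w)=|\pr_-\phi(w)|^2,\qquad E_\phi=\pi_*\phi^{-1}(\g_{-1}).$$
We write $d_\phi$ and $\mu_\phi$ for the distance and volume of $h_\phi$, and $\kappa^\phi$ for the curvature of $\phi$. The array of $k$-th derivatives of $\kappa^\phi$ along the frame $\phi^{-1}$ is denoted $H^k\kappa^\phi$. Note that $E_\psi=E$ and, up to a fixed normalization, $\mu_\psi=\vol$.

\begin{theorem}\label{th:main}
There are constants $C,C_0,C_1,\dots$ depending only on $\g_-$ with the following property. For every $0<\eta\leq1$ there is $c=c(\g_-,\eta)>0$ such that, if $\Lambda\leq c$, then $\F$ has a Cartan connection $\phi$ satisfying
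\begin{enumerate}[\rm (a)]
\item $|H^k\kappa^\phi|\leq C_k\eta$ for all $k\geq0$;
\item $|\phi(w)-\psi(w)|\leq\eta|\pi_*w|_g$ whenever $\pi_*w\in E$;
\item $|\log(\mu_\phi/\mu_\psi)|\leq\eta$;
\item if $E$ is contact, then $E_\phi$ is a contact structure isotopic to $E$;
\item if $d_\phi(x,y)\leq1$, then $y\in B(x,C)$.
\end{enumerate}
\end{theorem}

No lower bound on volume or injectivity radius is needed here. The results have two limitations. For quadratic symbols, $c$ is obtained by compactness and is not explicit. For symbols that are neither quadratic nor free, we do not know whether a bound on the Rumin part of the curvature alone would suffice.

In Section~\ref{sec:charts} we construct charts and a method for patching in them, which already handles the case $\mathfrak b=\g_-$. Section~\ref{sec:quadratic} treats quadratic symbols by induction on scales. In Section~\ref{sec:regular} we estimate higher derivatives and finish the proof of Theorem~\ref{th:main}. Theorems~\ref{th:finite} and~\ref{th:flat} are proved in Section~\ref{sec:global}, and Section~\ref{sec:examples} contains examples.

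\subsection{Notation and conventions}
We give $\g$ the $G_0$-invariant inner product of \cite{GS25}, for which the grading is orthogonal. Multilinear maps have the operator norm. The letter $C$ denotes constants depending only on $\g_-$. Let $G_-$ be the simply connected group of $\g_-$, with Maurer--Cartan form $\omega$. Forms on $G_-$ are measured in the left invariant Riemannian metric, and elements of $\g_-$ are identified with left invariant vector fields.

For a Cartan connection $\phi$ we put $H_b=\phi^{-1}(b)$ and $K^\phi=d\phi+\frac12[\phi,\phi]=\kappa^\phi(\phi,\phi)$. A $\g$-valued form on $\F$ is \emph{tensorial} if it is equivariant and vanishes on vertical vectors. The operator $d^\phi=d+[\phi,\cdot\,]$ preserves such forms.

Let $\delta_r$ act on $\g_{-j}$ as $r^j$. Then $\delta_{1/r}\phi$ is a Cartan connection with curvature $\sum_jr^j\kappa_j^\phi$ and with the same subbundle $E_\phi$. In particular, $\delta_{1/r}\psi$ is adapted to the metric $r^{-2}g$ and satisfies the extension condition. This change replaces $\Lambda$ by $r\Lambda$.

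\section{Charts and patching}\label{sec:charts}
\subsection{Weighted norms}
The $\g_0$-valued part of $\kappa$ has homogeneity at least two, while the $\g_-$-valued part may have homogeneity one. We therefore define, for $0<\ve\leq1$ and $v=v_-+v_0\in\g_-\oplus\g_0$,
$$N_\ve v=\ve^{-1}v_-+\ve^{-2}v_0,\qquad |v|_\ve=|N_\ve v|.$$
The representation $\rho_\ve(b)=N_\ve\ad(b)N_\ve^{-1}$ of $\g$ is given by
$$\rho_\ve(b)v=[b,v_-]+\ve[b_-,v_0]+[b_0,v_0],$$
so it extends continuously to $\ve=0$. For $1\leq\lambda\leq1/\ve$ we have
\begin{equation}\label{norms}
|v|\leq\ve|v|_\ve,\qquad |[b,v]|_\ve\leq C|b|\,|v|_\ve,\qquad |\delta_{1/\lambda}v|_{\lambda\ve}\leq\lambda^{-2}|v|_\ve .
\end{equation}

\subsection{Charts}
Let $U\subseteq G_-$ be open and let $b_1,\dots,b_l:U\to\g_-$ be smooth maps with $x=\exp b_1(x)\cdots\exp b_l(x)$. Given a Cartan connection $\phi$ and $u\in\F$, define
$$\sigma_u(x)=e^{H_{b_l(x)}}\circ\cdots\circ e^{H_{b_1(x)}}(u),\qquad p_u=\pi\circ\sigma_u:U\to M,$$
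where $e^H$ is the time one flow of $H$. We call these maps charts, although they need not be injective. We use two kinds.
\begin{enumerate}[$\bullet$]
\item \emph{Exponential charts:} $U=G_-$, $l=1$ and $b_1=\log$.
\item \emph{Horizontal charts:} As in the usual proof of Chow's theorem, there are $A_1,\dots,A_n\in\g_{-1}$ such that $t\mapsto\exp(t_1A_1)\cdots\exp(t_nA_n)$ is a diffeomorphism from an open subset of $\mathbb R^n$ onto an open set $U$. We fix one such choice and put $b_i(x)=t_i(x)A_i$.
\end{enumerate}

\begin{lemma}\label{lem:chart}
Assume that $|\kappa^\phi(b_i(x),\cdot)|_\ve\leq|b_i(x)|$ on $\F$ for all $i$ and $x$. For every compact $\Omega\subset U$ there is $L$, depending only on $\Omega$ and the maps $b_i$, such that
$$\sigma_u^*\phi=\omega+a_u,\qquad |a_u|_\ve\leq L\quad\text{on }\Omega.$$
For $x\in\Omega$, the map $u\mapsto\sigma_u(x)$ is a diffeomorphism of $\F$. Its Jacobian with respect to the density $du$ defined by $\phi$ lies between $e^{-L\ve}$ and $e^{L\ve}$.
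\end{lemma}

\begin{proof}
Let $\gamma(t,x)$, $0\leq t\leq l$, be the broken flow line from $u$ to $\sigma_u(x)$. Then $b=\phi(\partial_t\gamma)$ equals $b_i(x)$ for $i-1<t<i$. For a unit vector $X\in T_xG_-$ put $J=\phi(\partial_X\gamma)$. The definition of curvature gives
\begin{equation}\label{Jacobi}
\partial_tJ=\partial_Xb-[b,J]+\kappa^\phi(b,J),\qquad J(0)=0.
\end{equation}
The same construction in $G_-$ gives the solution $J_0$ of this equation without the curvature term, and $J_0(l)=\omega(X)$. By \eqref{norms},
$$|\partial_t(J-J_0)|_\ve\leq C|b|\,|J-J_0|_\ve+|b|\,|J_0|,$$
and Gronwall's inequality proves the first claim. Next, $\mathcal L_{H_b}\phi=\kappa^\phi(b,\phi)-[b,\phi]$ and $\tr\ad(b)=0$. Thus $\dv H_b=\tr\kappa^\phi(b,\cdot)=O(\ve|b|)$ for $b=b_i(x)$, which proves the second claim.
\end{proof}

\subsection{Patching}
A chart may wind around $M$ arbitrarily often. We get uniform estimates nevertheless by integrating over all charts.

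\begin{lemma}\label{lem:patch}
In the setting of Lemma~\ref{lem:chart}, let $\chi\geq0$ be a nonzero smooth function supported in the interior of $\Omega$, and assume $L\ve\leq\frac12$. Let $P,P'>0$. Suppose that for every $u\in\F$ there is a $\g$-valued one-form $\beta_u$ on $U$ with
$$|\beta_u|_\ve\leq P,\qquad \big|\sigma_u^*K^\phi+d\beta_u+[\sigma_u^*\phi,\beta_u]\big|_\ve\leq P'\qquad\text{on }\Omega.$$
Then there is a tensorial one-form $\beta$ on $\F$ such that, with respect to $h_\phi$,
$$|\beta|_\ve\leq CP,\qquad |K^\phi+d^\phi\beta|_\ve\leq CP'+CP\,\frac{\int|d\chi|}{\int\chi}.$$
\end{lemma}

\begin{proof}
After doubling $P$ and $P'$, the form $\beta_u$ also works for all frames near $u$. The conditions are convex in $\beta_u$. Using a partition of unity on $\F$, we may therefore assume that $\beta_u$ is smooth in $u$.

On $\Omega$ we have $|a_u|\leq\frac12$, so $p_u$ is a local diffeomorphism that changes lengths by a factor at most $2$. Tensorial forms are forms on $M$ with values in $\F\times_{G_0}\g$. The map $\sigma_u$ trivializes the pullback of this bundle, and $d^\phi$ becomes $d+[\sigma_u^*\phi,\cdot\,]$. For a family $\gamma_u$ of scalar or $\g$-valued forms supported in $\supp\chi$, put
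$$T\gamma=\int_\F(p_u)_!\gamma_u\,du,$$
where $(p_u)_!$ is the sum over the local inverses of $p_u$. The operator $T$ commutes with $d$ and $d^\phi$, and is linear over forms pulled back from $M$.

Let $f\geq0$ be a continuous function supported in $\supp\chi$ and independent of $u$. For any continuous $\zeta\geq0$ on $M$, the bounds on the two Jacobians give
$$\int_M\zeta\,Tf\,d\mu_\phi\asymp\int_Uf(x)\int_\F\zeta(\pi\sigma_u(x))\,du\,dx\asymp\int_Uf\cdot\int_M\zeta\,d\mu_\phi .$$
Hence $C^{-1}\int f\leq Tf\leq C\int f$ at every point of $M$. Now define $\beta=T(\chi\beta_u)/T\chi$. Then
$$(T\chi)(K^\phi+d^\phi\beta)=T\big(\chi(\sigma_u^*K^\phi+d^\phi\beta_u)\big)+T(d\chi\wedge\beta_u)-T(d\chi)\wedge\beta .$$
Both estimates follow by taking $f=\chi$ and $f=|d\chi|$.
\end{proof}

\begin{proposition}\label{prop:general}
Assume that $\g_-$ is not quadratic. For all sufficiently small $\ve>0$ the following holds. If $\Lambda\leq\ve/C$, there is a Cartan connection $\phi$ with $|\kappa^\phi|\leq C\ve$ and $|\phi-\psi|\leq C\ve$ with respect to $h_\psi$. If $E$ is contact, we can take $\phi=\psi$.
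\end{proposition}

\begin{proof}
The hypothesis gives $|\kappa(A,\cdot)|_\ve\leq|A|$ for $A\in\g_{-1}$, so Lemma~\ref{lem:chart} applies to the horizontal charts of $\psi$. Fix $\Omega$ and $\chi$, and put $\beta_u=-a_u$. Since $\sigma_u^*\psi+\beta_u=\omega$ is flat,
$$\sigma_u^*K^\psi+d\beta_u+[\sigma_u^*\psi,\beta_u]=-\tfrac12[a_u,a_u].$$
Lemma~\ref{lem:patch} gives $\beta$ with $|\beta|+|K^\psi+d^\psi\beta|\leq C\ve$, and we take $\phi=\psi+\beta$.

The only Heisenberg algebra that is not quadratic has dimension three, see Section~\ref{sec:contact}. There $\wedge^2\g_-=\g_{-1}\wedge\g_-$, so already $|\kappa|\leq C\ve$.
\end{proof}

\section{Quadratic symbols}\label{sec:quadratic}
In this section $\g_-$ is quadratic. We then have no bound on the curvature term in \eqref{Jacobi} for $\psi$, and so no control of its charts. Instead, we start at a very small scale depending on $M$, and repeatedly correct the connection and enlarge the scale. The scheme is in the spirit of Reifenberg's method, as used in \cite[Appendix~1]{CC97}.

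\subsection{The curvature of degree one}
We say that $\g_{-i}\wedge\g_{-j}$ has \emph{weight} $i+j$. Let $\partial$ and $\partial_b$ be the differentials on $\g\otimes\wedge\g_-^*$ for the adjoint and the trivial representation of $\g_-$. Then $\partial_b$ preserves weight and $\partial-\partial_b$ raises it. By Hopf's formula, $\g_-$ is quadratic exactly when $H^2(\g_-)$ is concentrated in weight two.

\begin{lemma}\label{lem:kappa1}
The whole component $\kappa_1$ satisfies $|\kappa_1|\leq C\Lambda$.
\end{lemma}

\begin{proof}
The Bianchi identity gives $\partial\kappa_1=0$, and the extension condition gives $\partial_b^*\kappa_1=0$. The lowest weight part of a nonzero solution of these two equations is $\partial_b$-harmonic, so it has weight two. Hence restriction to $\wedge^2\g_{-1}$ is injective on the finite dimensional space of solutions.
\end{proof}

\subsection{The local correction}
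Let $\psi$ be as in the introduction and let $\phi$ be any Cartan connection. We call $(\psi,\phi)$ an \emph{$\ve$-pair} if
\begin{equation}\label{pair}
|\kappa^\phi|_\ve\leq1,\qquad |(\psi-\phi)(w)|_\ve\leq|\pi_*w|_g\ \text{ for }\pi_*w\in E,\qquad \Big|\log\frac{\mu_\phi}{\mu_\psi}\Big|\leq\ve .
\end{equation}
In the next lemma, it is essential that $P$ does not depend on $\Omega$ or $P'$.

\begin{lemma}\label{lem:local}
There is $P=P(\g_-)$ such that for every compact $\Omega\subset G_-$ and every $P'>0$ there is $\tau>0$ with the following property. Let $(\psi,\phi)$ be an $\ve$-pair with $\ve\leq\tau$ and $\Lambda\leq\tau\ve$. Then, for every exponential chart $\sigma$ of $\phi$, there is a $\g$-valued one-form $\beta$ on $G_-$ with
$$|\beta|_\ve\leq P,\qquad\big|\sigma^*K^\phi+d\beta+[\sigma^*\phi,\beta]\big|_\ve\leq P'\qquad\text{on }\Omega.$$
\end{lemma}

\begin{proof}
\emph{Step 1: Smoothing operators.} For $0\leq\ve\leq1$, let $D=d+\rho_\ve(\omega)\wedge$ act on $\g$-valued forms on $G_-$. Integrate $\rho_\ve$ to $G_-$. Multiplication by $\rho_\ve(x)$ conjugates $D$ to $d$, so $D^2=0$ and the Poincar\'e lemma holds. Let $R_y$ be right translation and put $\Phi_b=\rho_\ve(\exp b)R_{\exp b}^*$ for $b\in\g_-$. The group $\Phi_{tb}$ has generator $D\iota_b+\iota_bD$. Fix a smooth, compactly supported probability measure $\nu$ on $\g_-$ and define, as in de Rham's regularization,
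$$S=\int\Phi_b\,d\nu(b),\qquad I=-\int\!\!\int_0^1\iota_b\Phi_{tb}\,dt\,d\nu(b).$$
Then
\begin{equation}\label{homotopy}
DS=SD,\qquad 1-S=DI+ID.
\end{equation}
In the left invariant frame, $S$ is convolution with a smooth, compactly supported matrix kernel. Consequently $I\gamma$, $S\gamma$ and each left invariant derivative of $S\gamma$ are bounded at $x$ by a constant times the supremum of $|\gamma|$ on a ball of fixed radius about $x$. Integration by parts shows that the same is true for $S$ applied to a form whose components are left invariant derivatives of those of $\gamma$. The constants are independent of $x$ and $\ve$. We write $D_0$ and $S_0$ for the operators with $\ve=0$.

\emph{Step 2: A sequence of charts.} Take any sequence of manifolds, pairs and charts satisfying the hypotheses with $\tau=\tau_k\to0$. It suffices to construct $\beta$ along a subsequence, with $P$ depending only on $\g_-$. We mostly suppress the index $k$. Put
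$$a=N_\ve(\sigma^*\phi-\omega),\qquad\alpha=N_\ve\sigma^*(\psi-\phi).$$
By Lemma~\ref{lem:chart}, $a$ is bounded on each compact set, uniformly in $k$. By \eqref{norms},
\begin{equation}\label{Da}
N_\ve\sigma^*K^\phi=Da+O(\ve|a|^2).
\end{equation}
Hence, on each compact set, $|Da|\leq2$ for large $k$. Put $a'=Sa$. Along a subsequence, $a'$ converges smoothly on compact sets to a form $a_\infty'$, and $|D_0a'_\infty|\leq C$ on all of $G_-$.

On each compact set, $\theta=\pr_-\sigma^*\psi$ is a coframe for large $k$. For $A\in\g_{-1}$ define the vector field $V_A$ by $\theta(V_A)=A$, and put $\Gamma_A=\pr_0\sigma^*\psi(V_A)$. By \eqref{pair} we have $|\alpha(V_A)|\leq|A|$. We have no bound on $\alpha$ in other directions. It follows that
$$V_A\to A,\qquad \Gamma_A\to0$$
locally uniformly. Also by \eqref{pair}, the pullback $\mu$ of $\mu_\psi$ has density tending locally uniformly to $1$ with respect to Haar measure. The structure equation of $\psi$ gives, for $A,B\in\g_{-1}$ and an orthonormal basis $e_i$ of $\g_{-1}$,
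\begin{align}
\label{bracket}\theta([V_A,V_B])&=[A,B]+\Gamma_AB-\Gamma_BA-\kappa_1(A,B),\\
\nonumber\dv_\mu V_A&=\tr\big(\pr_-\kappa_1(A,\cdot)\big)+\sum_i\langle\Gamma_{e_i}A,e_i\rangle .
\end{align}
In the second line we used that $\ad A$ and $\Gamma_A$ are traceless on $\g_-$, and that only homogeneity one contributes to the trace of the curvature. By Lemma~\ref{lem:kappa1}, $\dv_\mu V_A\to0$ locally uniformly.

\emph{Step 3: The limit is closed.} By \eqref{homotopy},
$$\gamma:=a+\alpha-DIa=a'+\alpha+IDa.$$
Thus $|(\gamma-a')(V_A)|\leq C|A|$ on each compact set for large $k$. Along a subsequence, $\gamma(V_A)$ converges weak-$*$ in $L^\infty_{\rm loc}$ to a function $f_A$, linear in $A$, with
\begin{equation}\label{fA}
|f_A-a'_\infty(A)|\leq C|A|\qquad\text{on }G_-.
\end{equation}
Since $D\gamma=D(a+\alpha)$, and $a+\alpha$ is locally bounded on the fields $V_A$, we have
$$D\gamma(V_A,V_B)=N_\ve\kappa(A,B)+O(\ve)\longrightarrow0$$
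locally uniformly. Here we used $|N_\ve\kappa(A,B)|\leq(\tau+\tau^2)|A||B|$.

Let $\sum_i[A_i,B_i]=0$ with $A_i,B_i\in\g_{-1}$. By \eqref{bracket}, $\sum_i[V_{A_i},V_{B_i}]$ is a combination of the fields $V_{e_j}$ with coefficients tending to zero. So the value of $\gamma$ on this field tends to zero. Now expand $\sum_iD\gamma(V_{A_i},V_{B_i})$ and integrate against $\zeta\mu$, where $\zeta$ is a test function. The terms with derivatives have the form
$$\int\zeta\,V_A\big(\gamma(V_B)\big)\,d\mu=-\int(V_A\zeta+\zeta\dv_\mu V_A)\,\gamma(V_B)\,d\mu\longrightarrow-\int(A\zeta)f_B .$$
Writing $\nabla_b=b+\rho_0(b)$, we obtain in the sense of distributions
\begin{equation}\label{relation}
\sum_i(\nabla_{A_i}f_{B_i}-\nabla_{B_i}f_{A_i})=0.
\end{equation}
The space $\mathcal D'$ of $\g$-valued distributions on $G_-$ is a $\g_-$-module under $\nabla$. Equation \eqref{relation} says that the elements $(A,f_A)$ of the Lie algebra $\g_-\ltimes\mathcal D'$ satisfy all quadratic relations of $\g_-$. Since $\g_-$ is quadratic, $A\mapsto(A,f_A)$ extends to a homomorphism $b\mapsto(b,f_b)$. Equivalently, $f(b)=f_b$ is a one-form with distributional coefficients and $D_0f=0$.

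\emph{Step 4: The correction.} Put $\xi=f-a'_\infty$. Then $|D_0\xi|\leq C$, and $|\xi(A)|\leq C|A|$ for $A\in\g_{-1}$ by \eqref{fA}. We have
$$\xi([A,b])=\nabla_A\xi(b)-\nabla_b\xi(A)-D_0\xi(A,b).$$
By induction on the degree of $b$, every component of $\xi$ is therefore a sum of fixed left invariant differential operators applied to functions bounded by $C$. Hence $|S_0\xi|\leq C$ on $G_-$. The form $S_0f$ is smooth and $D_0$-closed, so $S_0f=D_0v$ for a smooth function $v:G_-\to\g$. Define
$$\tilde\beta=-IDa-IDa'-Sa'+Dv .$$
On $\Omega$, the first two terms are bounded by $C$ for large $k$, and the sum of the last two converges to $S_0\xi$. So $|\tilde\beta|\leq P$ on $\Omega$ for large $k$, with $P=P(\g_-)$. Applying \eqref{homotopy} to $a$ and to $a'$ gives
$$a+\tilde\beta=D(Ia+Ia'+v).$$
Thus $D(a+\tilde\beta)=0$. For $\beta=N_\ve^{-1}\tilde\beta$, equations \eqref{norms} and \eqref{Da} now give
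$$N_\ve\big(\sigma^*K^\phi+d\beta+[\sigma^*\phi,\beta]\big)=O\big(\ve|a|^2+\ve|a||\tilde\beta|\big),$$
which tends to zero uniformly on $\Omega$.
\end{proof}

\subsection{Induction on scales}
If $\g_-$ is a Heisenberg algebra, the Levi form of $E_\phi$ is $[A,B]-\pr_{-2}\kappa^\phi(A,B)$. So $E_\phi$ is contact whenever $|\kappa^\phi|$ is small. By Gray's stability theorem, its isotopy class is constant along any path of Cartan connections with small curvature.

\begin{lemma}\label{lem:step}
There are $\lambda\geq2$ and $0<\tau\leq1/\lambda$, depending only on $\g_-$, with the following property. Let $(\psi,\phi)$ be an $\ve$-pair with $\ve\leq\tau$ and $\Lambda\leq\tau\ve$. Then there is a tensorial one-form $\beta$ with $|\beta|\leq\frac12$ such that
$$\big(\delta_{1/\lambda}\psi,\ \delta_{1/\lambda}(\phi+\beta)\big)$$
is a $\lambda\ve$-pair for the metric $\lambda^{-2}g$. In the contact case, $E_{\phi+\beta}$ is isotopic to $E_\phi$.
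\end{lemma}

\begin{proof}
Fix a bump function $\chi_1$ on $G_-$ and put $\chi=\chi_1\circ\delta_{1/R}$ with $R\geq1$. Then $\int|d\chi|\leq CR^{-1}\int\chi$. Apply Lemmas~\ref{lem:local} and~\ref{lem:patch} with $P'=1/R$. If $\tau$ is small in terms of $R$, we obtain $\beta$ with
$$|\beta|_\ve\leq C,\qquad|K^\phi+d^\phi\beta|_\ve\leq C/R,$$
where $C$ is independent of $R$. Put $\phi'=\phi+\beta$. For small $\tau$, there is then $\lambda=\lambda(\g_-)\geq2$, independent of $R$, such that
$$|\kappa^{\phi'}|_\ve\leq\lambda(R^{-1}+\ve),\qquad|(\psi-\phi')(w)|_\ve\leq\lambda|\pi_*w|_g,\qquad\Big|\log\frac{\mu_{\phi'}}{\mu_\psi}\Big|\leq\lambda\ve$$
for $\pi_*w\in E$. Now apply $\delta_{1/\lambda}$ to both connections. The ratio of the volumes does not change. By \eqref{norms},
$$|\delta_{1/\lambda}(\psi-\phi')(w)|_{\lambda\ve}\leq\lambda^{-1}|\pi_*w|_g=|\pi_*w|_{\lambda^{-2}g},$$
and the curvature of $\delta_{1/\lambda}\phi'$ has $\lambda\ve$-norm at most $\lambda^{2s-2}|\kappa^{\phi'}|_\ve$. This is at most $1$ if we choose first $R$ large and then $\tau$ small. Finally, the connections $\phi+t\beta$, $0\leq t\leq1$, have curvature
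$$(1-t)K^\phi+t(K^\phi+d^\phi\beta)+\tfrac12t^2[\beta,\beta]=O(\ve),$$
which gives the isotopy.
\end{proof}

\begin{proposition}\label{prop:quadratic}
There is $\tau=\tau(\g_-)>0$ such that, if $0<\ve\leq\tau$ and $\Lambda\leq\tau\ve$, then $\psi$ belongs to an $\ve$-pair $(\psi,\phi)$. In the contact case, $E_\phi$ is isotopic to $E$.
\end{proposition}

\begin{proof}
For $r=\lambda^{-m}$, the connection $\delta_{1/r}\psi$ has curvature $\sum_jr^j\kappa_j$. As $\pr_0\kappa_1=0$, the $r\ve$-norm of this curvature is at most
$$\ve^{-1}|\kappa_1|+\ve^{-2}|\pr_0\kappa_2|+O(r),$$
where the last term depends on $M$, $\psi$ and $\ve$. The component $\pr_0\kappa_2$ is supported on $\wedge^2\g_{-1}$. By Lemma~\ref{lem:kappa1}, the sum is thus at most $C\tau+O(r)$. Take $\tau$ as in Lemma~\ref{lem:step}, decreased so that $C\tau\leq\frac12$. Then $(\delta_{1/r}\psi,\delta_{1/r}\psi)$ is an $r\ve$-pair for all large $m$. The inequality $\Lambda\leq\tau\ve$ is preserved when $\Lambda$ and $\ve$ are rescaled together. We can therefore apply Lemma~\ref{lem:step} $m$ times.
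\end{proof}

\section{The regularized connection}\label{sec:regular}
\subsection{Higher derivatives}
We use a variant of the heat flow of Min-Oo and Ruh \cite{MR86}, arranged so that flat connections are stationary.

\begin{lemma}\label{lem:flow}
If $|\kappa^\phi|\leq\eta$ and $\eta$ is small in terms of $\g_-$, there is a path of Cartan connections $\phi_t$, $0\leq t\leq1$, with
$$\phi_0=\phi,\qquad|\phi_t-\phi|\leq C\eta,\qquad|H^k\kappa^{\phi_t}|\leq C_k\eta\,t^{-k/2}\quad(k\geq0).$$
\end{lemma}

\begin{proof}
Let $e_a$ be an orthonormal basis of $\g$. For any $\g$-valued parallelism $\phi=\sum_a\phi^ae_a$ of $\F$, with dual frame $H_a$, write $\kappa_{ab}=K^\phi(H_a,H_b)$ in this proof. Consider
\begin{equation}\label{flow}
\partial_t\phi=\sum_{a,b}(H_a\kappa_{ab})\,\phi^b .
\end{equation}
Fix a $G_0$-invariant torsion-free connection $\nabla^0$ on $\F$ and define $W$ by $\phi(W)=\sum_a(\nabla^0_{H_a}\phi)(H_a)$. Adding $\mathcal L_W\phi$ to the right side gives a parabolic equation with principal part $\sum_a(\nabla^0)^2_{H_a,H_a}\phi$. It has a unique short time solution, which is equivariant by uniqueness. Pulling back by the flow of $-W$, as in DeTurck's trick, gives an equivariant solution of \eqref{flow}.

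Put $\Delta=\sum_aH_a^2$. Let $Y$ be the fundamental field of $y\in\g_0$, and put $z=\phi(Y)-y$. Equivariance gives $\iota_YK^\phi=-dz+[z,\phi]$. Inserting this in \eqref{flow}, we find
$$\partial_tz=\Delta z-\sum_a\big([H_az,e_a]+\kappa(e_a,H_az)\big).$$
So $z$ remains zero, and each $\phi_t$ is a Cartan connection.

Let $q_{ab}=d\phi(H_a,H_b)=\kappa_{ab}-[e_a,e_b]$, and let $*$ denote bilinear maps with constant coefficients. Then $[H_a,H_b]=q*H$ and $\partial_tH_a=H\kappa*H$, and
$$\partial_t\kappa_{bc}=\sum_a(H_bH_a\kappa_{ac}-H_cH_a\kappa_{ab})+q*H\kappa .$$
The identity $d^2\phi=0$ reads $H_b\kappa_{ac}-H_c\kappa_{ab}=H_a\kappa_{bc}+q*q$. Commuting derivatives, we obtain
$$(\partial_t-\Delta)H^k\kappa=q*H^{k+1}\kappa+\sum_{i=1}^kH^i\kappa*H^{k+1-i}\kappa,\qquad k\geq0.$$
Put $F_k=t^k|H^k\kappa|^2$. As long as $t\leq1$, $|\kappa|\leq1$ and $t|H\kappa|\leq1$, it follows that
\begin{align*}
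(\partial_t-\Delta)F_0&\leq-|H\kappa|^2+CF_0,\\
(\partial_t-\Delta)F_k&\leq-t^k|H^{k+1}\kappa|^2+C_kt^{k-1}|H^k\kappa|^2+C_k\sum_{i=2}^{k-1}F_iF_{k+1-i}\qquad(k\geq1).
\end{align*}
The maximum principle gives $F_0\leq C\eta^2$. Applied inductively to $F_k+\sum_{j<k}A_jF_j$, with suitable large constants $A_j$, it gives $F_k\leq C_k\eta^2$. For small $\eta$, the two provisional bounds therefore persist. Moreover $|\partial_t\phi|\leq C\eta t^{-1/2}$ is integrable. Hence $\phi_t$ stays within $C\eta$ of $\phi$, and by the derivative bounds the solution continues to $t=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Let $\ve$ be small in terms of $\eta$ and $\g_-$. Apply Proposition~\ref{prop:general} or~\ref{prop:quadratic}, and then Lemma~\ref{lem:flow}. The resulting connection $\phi$ satisfies (a)--(d), even with $C\ve$ in place of $\eta$. It remains to prove (e).

First let $\phi$ be any Cartan connection with $|\kappa^\phi|\leq C\ve$ that satisfies (b) with constant $C\ve$. Suppose that $d_\phi(x,y)\leq1$, and take an exponential chart with $p_u(1)=x$. By Lemma~\ref{lem:chart}, used with the parameter $\sqrt{C\ve}$, we have $\sigma_u^*\phi=\omega+O(\sqrt\ve)$ on a large fixed ball. Lifting a shortest path gives $y=p_u(z)$, with $z$ at Riemannian distance at most $2$ from $1$. Join $1$ to $z$ by a horizontal curve in $G_-$ of length at most $C$, with velocity $A(t)\in\g_{-1}$. Define $V_A$ as in the proof of Lemma~\ref{lem:local}. Then $\omega(V_A)=A+O(\sqrt\ve|A|)$, so the integral curve of $V_{A(t)}$ from $1$ ends within $C\sqrt\ve$ of $z$. Projecting to $M$, we find a point $x'$ with
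\begin{equation}\label{approx}
x'\in B(x,C),\qquad d_\phi(x',y)\leq C\sqrt\ve .
\end{equation}

Our construction provides such a connection $\phi^m$ for each of the metrics $\lambda^{2m}g$, $m\geq0$, with $\phi^0=\phi$. In the quadratic case, these are the connections from the induction, continued by $\delta_{\lambda^m}\psi$ for large $m$. Otherwise we take $\lambda=2$ and apply Proposition~\ref{prop:general} to $\delta_{\lambda^m}\psi$. In both cases $d_{\phi^{m+1}}\leq4\lambda^sd_{\phi^m}$ for all $m$, and $d_{\phi^m}\geq\frac12\lambda^md_\psi$ for large $m$. If $4\lambda^sC\sqrt\ve\leq1$, we can iterate \eqref{approx}. We get points $x_0=x$ and $x_{m+1}\in B(x_m,C\lambda^{-m})$ with $d_{\phi^m}(x_m,y)\leq1$. Then $x_m\to y$, and summing the lengths proves (e). \qed

\section{Global consequences}\label{sec:global}
A Cartan connection $\phi$ induces an affine connection on $M$ that preserves $h_\phi$ and $E_\phi$. Its torsion is $\pr_-\kappa^\phi-[\cdot,\cdot]$ and its curvature is $\pr_0\kappa^\phi$. It differs from the Levi-Civita connection of $h_\phi$ by a linear expression in the torsion. So, for $\phi$ as in Theorem~\ref{th:main}, the Riemannian curvature of $h_\phi$ and the orthogonal projection onto $E_\phi$ are bounded in terms of $\g_-$, and so is each of their covariant derivatives.

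If $r\Lambda\leq c$, we can apply Theorem~\ref{th:main} to $r^{-2}g$. By (b) and (c),
\begin{equation}\label{diamvol}
\diam(M,h_\phi)\leq2r^{-1}\diam M,\qquad \mu_\phi(M)\asymp r^{-Q}\vol M .
\end{equation}

\subsection{Finiteness}
\begin{proof}[Proof of Theorem~\ref{th:finite}]
Fix a small $\eta$ and the corresponding $c$. For (a) and (b), take $r=c$. By \eqref{diamvol}, the first claim in (a) follows from Cheeger's theorem \cite{Che70,Pet84}. Part (b) follows from \cite{PT99}: simply connected closed $n$-manifolds with finite $\pi_2$, and with given bounds on $|\mathrm{sec}|$ and on the diameter, have finitely many diffeomorphism types.

Suppose that the class in (a) contains a sequence of pairwise non-contactomorphic contact manifolds. The metrics $h_{\phi_k}$ have injectivity radius bounded below \cite{Che70}. By the smooth Cheeger--Gromov compactness theorem \cite{Ham95}, a subsequence converges smoothly on a fixed manifold, after applying diffeomorphisms. Along a further subsequence, the subbundles $E_{\phi_k}$ converge smoothly. Their Levi forms are uniformly nondegenerate, so the limit is contact. By Gray's theorem, $E_{\phi_k}$ is isotopic to the limit for large $k$. Together with Theorem~\ref{th:main}(d), this is a contradiction.

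The minimal volume is the infimum of the volumes of Riemannian metrics with $|\mathrm{sec}|\leq1$. Part (c) follows from \eqref{diamvol} with $r=c/\Lambda$, or with $r\to\infty$ if $\Lambda=0$.

For (d), let $B_\phi$ denote balls of $d_\phi$, where $\phi$ is taken at a scale $r\leq c/\Lambda$. Parts (b) and (e) of Theorem~\ref{th:main} give $B(x,2Cr)\subseteq B_\phi(x,4C)$ and $B_\phi(x,1)\subseteq B(x,Cr)$. The Bishop--Gromov inequality for $h_\phi$ and Theorem~\ref{th:main}(c) finish the proof.
\end{proof}

\subsection{Almost flat manifolds}
We use two results from Riemannian geometry.
\begin{enumerate}[\rm (I)]
\item (\cite{Gro78,Ruh82} and \cite[Sections 3--4]{CFG92}.) Let $(M_k,h_k)$ be closed Riemannian $n$-manifolds with diameters tending to zero. Assume that the curvature and each of its covariant derivatives are bounded uniformly in $k$. For large $k$, we have $M_k=\Gamma_k\backslash N_k$, where $N_k$ is a simply connected nilpotent group with a left invariant metric $\bar h_k$, and $\Gamma_k\subset N_k\rtimes\mathrm{Aut}(N_k)$ acts freely by isometries. The index of $\Gamma_k\cap N_k$ in $\Gamma_k$ is bounded in terms of $n$, and $h_k-\bar h_k\to0$ with all covariant derivatives.
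\item (\cite{Wol63,Wil82}.) An isometry between simply connected nilpotent groups with left invariant Riemannian metrics that preserves the identity is a group isomorphism.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:flat}]
It suffices to prove the conclusions along a subsequence of any sequence with $\Lambda_k\diam M_k\to0$. Choose $r_k$ with $r_k\Lambda_k\to0$ and $r_k^{-1}\diam M_k\to0$. Apply Theorem~\ref{th:main} at scale $r_k$, with $\eta_k\to0$. By \eqref{diamvol}, the metrics $h_k=h_{\phi_k}$ satisfy the hypotheses of (I).

The scalar curvature of $\bar h_k$ is bounded. It equals $-\frac14\sum_{i,j}|[e_i,e_j]|^2$, where $e_i$ is an orthonormal basis of the Lie algebra $\mathfrak n_k$ of $N_k$. So the structure constants converge along a subsequence. In exponential coordinates, $(N_k,\bar h_k)$ then converges smoothly to a nilpotent group $N_\infty$ with a left invariant metric.

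Take an exponential chart $\sigma_k$ of $\phi_k$. Differentiating \eqref{Jacobi} with respect to $x$ and using Theorem~\ref{th:main}(a), we see that $\sigma_k^*\phi_k\to\omega$ smoothly on compact sets. Lift $\pi\circ\sigma_k$ to a map $f_k:G_-\to N_k$. After conjugating $\Gamma_k$ by a left translation, we may assume $f_k(1)=1$. The metrics $f_k^*\bar h_k$ converge smoothly to the left invariant metric of $G_-$. Hence a subsequence of $f_k$ converges smoothly to a local isometry $f:G_-\to N_\infty$. Both groups are complete and simply connected, so $f$ is an isometry. By (II), it is an isomorphism. Thus the structure constants of $\mathfrak n_k$, in suitable bases, converge to those of $\g_-$.

By Nomizu's theorem \cite{Nom54}, $b_j(M_k)\leq\dim H^j(\mathfrak n_k)$. By the Bass--Guivarc'h formula, the growth degree of $\Gamma_k$ is the sum of the dimensions of the terms of the lower central series of $\mathfrak n_k$. The two numerical claims now follow from the lower semicontinuity of the rank of a matrix.

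Finally, let $\g_-$ be a Heisenberg algebra. The group $G_0$ acts on $\g_{-2}\cong\mathbb R$ by $\pm1$. So $\pr_{-2}\phi_k$ defines a one-form $\vartheta_k$ on $N_k$, which $\Gamma_k$ preserves up to sign and whose kernel is the lift of $E_{\phi_k}$. Choose its sign so that $f_k^*\vartheta_k\to\pr_{-2}\omega$. Let $\vartheta_k^0$ be the left invariant form that agrees with $\vartheta_k$ at $1$. As $f$ is an isomorphism, $\vartheta_k^0$ converges to a contact form on $N_\infty$, and $\vartheta_k-\vartheta_k^0\to0$ in $C^1$ on the unit ball.

The group $\Gamma_k'=\Gamma_k\cap N_k$ has bounded index, so the diameter of $\Gamma_k'\backslash N_k$ tends to zero. Hence the unit ball contains a fundamental domain, and $\Gamma'_k$ is generated by elements at distance $o(1)$ from $1$. These elements preserve $\vartheta_k^0$, so they cannot change the sign of $\vartheta_k$. Therefore $\vartheta_k$ is $\Gamma_k'$-invariant and $C^1$-close to $\vartheta_k^0$ on all of $N_k$.

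Average the coefficients of $\vartheta_k$ in a left invariant coframe over $\Gamma'_k\backslash N_k$. The result is a left invariant form $\bar\vartheta_k$ close to $\vartheta_k^0$. Averaging commutes with the action of $\Gamma_k$, so $\bar\vartheta_k$ transforms with the same signs as $\vartheta_k$. For large $k$, the kernels of $(1-t)\vartheta_k+t\bar\vartheta_k$ thus form a path of contact structures on $M_k$. Gray's theorem and Theorem~\ref{th:main}(d) complete the proof.
\end{proof}

\section{Examples}\label{sec:examples}
As in \cite{GS25}, let $\Pi\kappa$ be the $\partial_b$-harmonic part of $\kappa$. It takes values in $\g\otimes H^2(\g_-)$ and is the part of the curvature that lies in Rumin's complex.

\subsection{Contact manifolds and other quadratic symbols}\label{sec:contact}
For a quadratic symbol, $\Pi\kappa$ is the restriction of $\kappa$ to $\wedge^2\g_{-1}$. By the extension condition, this restriction vanishes on the orthogonal complement of the relations. On a relation $\sum_iA_i\wedge B_i$ it equals $-\psi(\sum_i[H_{A_i},H_{B_i}])$, which depends only on the partial connection.

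By \cite[Lemma~4.1]{GS25}, the horizontal part of any adapted connection extends to a connection satisfying the extension condition. So our hypothesis may be checked with any adapted connection. If $T$ and $R$ are its torsion and curvature on $M$, it is enough that
$$|\pr_ET(X,Y)|\leq\Lambda,\qquad|R(X,Y)|\leq\Lambda^2\qquad\text{for all unit vectors }X,Y\in E .$$

Consider the Heisenberg algebra with symplectic form $\varsigma$ on $\g_{-1}$, and let $\vartheta$ span $\g_{-2}^*$. A form $\vartheta\wedge\xi$ of weight three is closed exactly when $\varsigma\wedge\xi=0$. Hence the algebra is quadratic exactly when its dimension is at least five. In these dimensions, our theorems apply to strictly pseudoconvex pseudohermitian manifolds under a bound on the Tanaka--Webster curvature on $E\times E$ alone.

Kostant's theorem, see \cite{CS09}, shows that the symbols of quaternionic contact manifolds of dimension at least eleven are also quadratic. For further quadratic algebras, including some of higher step, see \cite{CT95}.

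\subsection{Free symbols}
Let $\mathfrak f=\bigoplus_{j\geq1}\mathfrak f_j$ be the free Lie algebra on $\g_{-1}$, and let $\g_-$ be its truncation at step $s$. This includes contact three-manifolds and the growth vectors $(2,3,5)$ and $(k,k(k+1)/2)$. The map $A\mapsto H_A$ extends to a homomorphism $\ell$ from $\mathfrak f$ to vector fields on $\F$.

The extension condition expresses each $H_b$, $b\in\g_{-j}$, $j\geq 2$, through brackets of fields of lower weight. By induction, $H_b=\ell(b)$ for all $b\in\g_-$. So $\kappa$ vanishes in weights at most $s$. In weight $s+1$ it is the linear map $-\psi\circ\ell$ on $\mathfrak f_{s+1}=H_2(\g_-)$. Since $\mathfrak f_{s+1}=[\mathfrak f_1,\mathfrak f_s]$, the restriction of $\kappa$ to $\g_{-1}\times\g_-$ carries exactly the same information as $\Pi\kappa$.

\begin{remark}
For a free symbol of step at least two, $\kappa$ vanishes identically on $\wedge^2\g_{-1}$. So we cannot take $\mathfrak b=\g_{-1}$ for all symbols, since Theorem~\ref{th:flat} would then apply to the standard contact three-sphere. The volume bound in Theorem~\ref{th:finite}(a) is also necessary, as the lens space quotients of this sphere show.
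\end{remark}

\subsection{An almost flat manifold with growth vector $(2,3,5)$}
The group $N$ in Theorem~\ref{th:flat} need not be $G_-$. Let $\mathfrak n$ have nonzero brackets
$$[e_1,e_2]=e_3,\qquad[e_1,e_3]=e_4,\qquad[e_2,e_3]=[e_1,e_4]=e_5,$$
and let $M$ be the quotient of its group by a lattice. Let $E$ be spanned by $e_1,e_2$. For $t\geq1$, let $g_t$ be the metric with orthonormal frame $X_1=te_1$, $X_2=t^3e_2$. With $Y=t^4e_3$, $Z_1=t^5e_4$ and $Z_2=t^7e_5$, the nonzero brackets are
$$[X_1,X_2]=Y,\qquad[X_j,Y]=Z_j,\qquad[X_1,Z_1]=t^{-1}Z_2 .$$
So the symbol is free of step three, and $t^{-2}g_t$ is locally isometric to $g_1$. Hence $\Lambda(g_t)=O(t^{-1})$. Also $g_t\leq t^{-2}g_1$, so the diameter is $O(t^{-1})$, and $\Lambda\cdot\diam M\to0$. However, $\mathfrak n$ has step four, and $\pi_1(M)$ has growth degree $11$, while $Q=10$.

\begin{thebibliography}{BBGM14}

\bibitem[BBGM14]{BBGM14} F.~Baudoin, M.~Bonnefont, N.~Garofalo and I.~H. Munive, \emph{Volume and distance comparison theorems for sub-Riemannian manifolds}, J. Funct. Anal. \textbf{267} (2014), 2005--2027.

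\bibitem[\v CS09]{CS09} A.~\v Cap and J.~Slov\'ak, \emph{Parabolic geometries I}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem[CT95]{CT95} J.~Carlson and D.~Toledo, \emph{Quadratic presentations and nilpotent K\"ahler groups}, J. Geom. Anal. \textbf{5} (1995), 359--377.

\bibitem[Che70]{Che70} J.~Cheeger, \emph{Finiteness theorems for Riemannian manifolds}, Amer. J. Math. \textbf{92} (1970), 61--74.

\bibitem[CC97]{CC97} J.~Cheeger and T.~H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. \textbf{46} (1997), 406--480.

\bibitem[CFG92]{CFG92} J.~Cheeger, K.~Fukaya and M.~Gromov, \emph{Nilpotent structures and invariant metrics on collapsed manifolds}, J. Amer. Math. Soc. \textbf{5} (1992), 327--372.

\bibitem[EKM16]{EKM16} J.~Etnyre, R.~Komendarczyk and P.~Massot, \emph{Quantitative Darboux theorems in contact geometry}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7845--7881.

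\bibitem[GMR90]{GMR90} P.~Ghanaat, M.~Min-Oo and E.~A. Ruh, \emph{Local structure of Riemannian manifolds}, Indiana Univ. Math. J. \textbf{39} (1990), 1305--1312.

\bibitem[Gro78]{Gro78} M.~Gromov, \emph{Almost flat manifolds}, J. Differential Geom. \textbf{13} (1978), 231--241.

\bibitem[GS25]{GS25} E.~Grong and J.~Slov\'ak, \emph{Effective normalization of sub-Riemannian connections}, arXiv preprint, August 2025.

\bibitem[Ham95]{Ham95} R.~S. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. \textbf{117} (1995), 545--572.

\bibitem[Hla12]{Hla12} R.~K. Hladky, \emph{Connections and curvature in sub-Riemannian geometry}, Houston J. Math. \textbf{38} (2012), 1107--1134.

\bibitem[MR86]{MR86} M.~Min-Oo and E.~A. Ruh, \emph{Curvature deformations}, in Curvature and topology of Riemannian manifolds, Lecture Notes in Math. 1201, Springer, 1986, 180--190.

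\bibitem[Mor08]{Mor08} T.~Morimoto, \emph{Cartan connection associated with a subriemannian structure}, Differential Geom. Appl. \textbf{26} (2008), 75--78.

\bibitem[Nom54]{Nom54} K.~Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. \textbf{59} (1954), 531--538.

\bibitem[Pet84]{Pet84} S.~Peters, \emph{Cheeger's finiteness theorem for diffeomorphism classes of Riemannian manifolds}, J. Reine Angew. Math. \textbf{349} (1984), 77--82.

\bibitem[PT99]{PT99} A.~Petrunin and W.~Tuschmann, \emph{Diffeomorphism finiteness, positive pinching, and second homotopy}, Geom. Funct. Anal. \textbf{9} (1999), 736--774.

\bibitem[Ruh82]{Ruh82} E.~A. Ruh, \emph{Almost flat manifolds}, J. Differential Geom. \textbf{17} (1982), 1--14.

\bibitem[Rum99]{Rum99} M.~Rumin, \emph{Differential geometry on C-C spaces and application to the Novikov--Shubin numbers of nilpotent Lie groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 985--990.

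\bibitem[Wil82]{Wil82} E.~N. Wilson, \emph{Isometry groups on homogeneous nilmanifolds}, Geom. Dedicata \textbf{12} (1982), 337--346.

\bibitem[Wol63]{Wol63} J.~A. Wolf, \emph{On locally symmetric spaces of non-negative curvature and certain other locally homogeneous spaces}, Comment. Math. Helv. \textbf{37} (1962/63), 266--295.

\end{thebibliography}

\end{document}
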